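\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ball}{\mathbf{B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wall}{wall}
\DeclareMathOperator{\band}{band}

\begin{document}

\title{Three trees for minor-free graphs, without the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le, Pham, Than, and Tran recently proved that graphs excluding a fixed minor have constant-stretch tree covers with three trees, and that two trees are enough for bounded treewidth. Their proof invokes a bound on the Assouad--Nagata dimension that rests on the graph minor structure theorem. We give a short proof of both statements, dimension bound included, from first principles. It uses one greedy decomposition and one coloring rule, and gives stretch $h^{O(h)}$ for $K_h$-minor-free graphs.
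\end{abstract}

\section{Introduction}

A \emph{tree cover} of a metric space $(X,\delta)$ is a family of edge-weighted trees, each containing $X$, in which no distance between points of $X$ is shorter than in $\delta$. Its \emph{stretch} is at most $t$ if each pair $u,v\in X$ is at distance at most $t\cdot\delta(u,v)$ in one of the trees. We identify an edge-weighted graph with its shortest-path metric.

\paragraph{Covers with few trees.}
Minor-free graphs have tree covers of stretch $1+\epsilon$ whose size depends only on $\epsilon$ and the excluded minor~\cite{CCL+24}. If any constant stretch is acceptable, one can ask for the exact number of trees. Chen, Tan, and Xu~\cite{CTX26} proved that two trees are not enough for toroidal grids. Le, Pham, Than, and Tran~\cite{LPTT26} then proved that three are enough for every excluded minor. They convert a bound on the Assouad--Nagata dimension into sparse covers, and these into the hierarchical partition families of Bartal, Fandina, and Neiman~\cite{BFN22}.

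\paragraph{The dimension bound.}
Most of the difficulty lies in the input to that reduction: minor-free graphs have Assouad--Nagata dimension at most $2$, and graphs of bounded treewidth have dimension at most $1$. This is due to Liu~\cite{Liu25} and, independently, Distel~\cite{Dis26}, following work of Bonamy et al.~\cite{BBE+24} on asymptotic dimension. Both proofs apply the Robertson--Seymour structure theorem~\cite{RS03}, color the nearly embeddable pieces, and glue the colorings along a tree decomposition. The elementary arguments we know of, such as~\cite{OR15}, give a dimension that grows with the excluded minor.

\begin{question}
Is there an elementary reason why three trees are enough?
\end{question}

We answer this with a self-contained proof of the theorem of~\cite{LPTT26}, with explicit constants.

\begin{theorem}\label{thm:main}
Let $G$ be an edge-weighted graph. If $G$ excludes a graph $H$ on $h$ vertices as a minor, then $G$ has a tree cover with $3$ trees and stretch at most $(10h)^{2h+4}$. If $G$ has treewidth at most $w$, then $G$ has a tree cover with $2$ trees and stretch at most $(10w+10)^{2w+8}$.
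\end{theorem}

At each distance scale, we partition $G$ into \emph{supernodes}, each lying near a few shortest paths, and give every vertex two labels. The \emph{band} label cuts a supernode into pieces of bounded diameter. The \emph{wall} label stops a monochromatic set from drifting through a long succession of supernodes. Each label forbids one color, so three colors are enough. For bounded treewidth the supernodes already have bounded diameter, so bands play no role and two colors are enough.

The one delicate point is that a supernode needs much longer bands than the younger supernodes next to it, while only boundedly many band lengths are available. We index the lengths by \emph{levels}. When a level falls vacant, we build walls around the supernodes of higher level and then move the oldest of them into the vacancy. To our knowledge, this rule and its analysis are new.

The other ingredients have clear sources. Supernodes and skeletons come from the cop decomposition of Andreae~\cite{And86} and Abraham et al.~\cite{AGG+19}. Growing supernodes when an older one is cut off is the idea behind the buffered cop decomposition of Chang et al.~\cite{CCL+24}, which Filtser~\cite{Fil24} used to build sparse covers. Walls adapt the barriers of~\cite{BBE+24,Dis26}. Avoiding two labels and using rapidly decreasing scales is modeled on the union and Hurewicz theorems of Brodskiy et al.~\cite{BDLM08}. Our last step, Lemma~\ref{lm:trees}, is the reduction of~\cite{LPTT26} in compressed form; a related construction of trees is due to Lang and Schlichenmaier~\cite{LS05}. No result of these papers is used in the proof.

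\section{Preliminaries}

Input graphs are finite and connected and have positive edge lengths. We write $[n]=\{1,\dots,n\}$, and $\ball[x,r]$ for the closed ball of radius $r$ around $x$. A vertex set $C$ is \emph{connected} if $G[C]$ is, and $d_C$ denotes the distance in $G[C]$. The \emph{boundary} $\partial C$ is the set of vertices outside $C$ with a neighbor in $C$. In a tree decomposition, the nodes whose bags meet a given connected set form a subtree.

An \emph{$r$-chain} in a metric space is a sequence of points with consecutive distances at most $r$. A set is \emph{$r$-connected} if any two of its points are joined by an $r$-chain inside the set. The maximal $r$-connected subsets of a set are its \emph{$r$-components}.

\begin{definition}[Colorable Metric]
A metric space is \emph{$(q,c)$-colorable} if for every $r>0$ it has a coloring with colors in $[q]$ in which every monochromatic $r$-connected set has diameter at most $cr$.
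\end{definition}

A class of metrics has Assouad--Nagata dimension at most $q-1$ exactly when all its members are $(q,c)$-colorable for one constant $c$.

\begin{lemma}\label{lm:chain}
An $r$-connected set that is a union of at most $k$ sets of diameter at most $D$ has diameter at most $k(D+r)$.
\end{lemma}

\begin{proof}
Call two of the nonempty sets neighbors if they contain points at distance at most $r$. The resulting graph is connected, so any two of the sets are linked by a path through at most $k$ sets.
\end{proof}

\section{Tree Cover Construction}

We first prove the dimension bound, and then turn the colorings into trees.

\begin{theorem}\label{thm:color}
Let $k\ge1$ and $c=(10k)^{k+2}$. Every $K_{k+1}$-minor-free graph is $(3,c)$-colorable, and every graph of treewidth at most $k-1$ is $(2,c)$-colorable.
\end{theorem}

Fix such a graph $G$ and a scale $r$. Rescale so that $r=1$, and delete all edges longer than $1$. The deletion preserves the $1$-chains and decreases no distance, so it is enough to color the resulting, possibly disconnected, graph. We still call it $G$. In the treewidth case, fix a rooted tree decomposition with bags of size at most $k$. For a connected set $C$, let $t(C)$ be the highest node whose bag meets $C$.

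\paragraph{The decomposition.}
We assign each vertex $v$, once and for all, to a \emph{supernode}, and at that moment give it a positive integer \emph{level} $\lambda(v)$ and a label $\wall(v)\in\{0,1,2,3\}$. Supernodes are ordered by age. A \emph{domain} is a component of the subgraph induced by the vertices that are unassigned at some moment. A domain $C$ \emph{sees} the supernodes that meet $\partial C$.

While some vertex is unassigned, pick a current domain $C$ and put
\[
p=\text{the least positive integer that is not a level on }\partial C,
\qquad S=\{v\in\partial C:\lambda(v)>p\}.
\]
Then perform one of the following two steps.

\begin{enumerate}
\item \textbf{Birth, if $S=\emptyset$.} Create a supernode $Y$ with $\dom(Y)=C$. Initially it consists of its \emph{skeleton}, whose vertices get level $p$ and wall label $0$.

In the minor-free case, the skeleton consists of an arbitrary \emph{root} $o_Y\in C$ and, for each supernode $X$ seen by $C$, a shortest path in $G[C]$ from $o_Y$ to some vertex with a neighbor in $X$. In the treewidth case, it is a single root $o_Y\in C$ from the bag of $t(C)$.

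\item \textbf{Growth, if $S\neq\emptyset$.} Let $\depth(v)$ be the distance from $v$ to $S$ in $G[C\cup S]$. Fix a shortest-path forest of this graph grown from $S$, and let $s(v)\in S$ be the source of the tree containing $v$. Every $v\in C$ of depth at most $16$ joins the supernode of $s(v)$.

If $\depth(v)\le15$, set $\wall(v)=\lceil\depth(v)/5\rceil$. Otherwise call $v$ a \emph{rim} vertex and set $\wall(v)=0$. The vertex $v$ copies the level of $s(v)$, with one exception: if $v$ is a rim vertex and $s(v)$ has the minimum level in $S$, then $\lambda(v)=p$.
\end{enumerate}

Each step assigns a vertex, so the process ends. Supernodes are connected at all times. If two domains meet, the later one is contained in the earlier one. Also, each vertex of $\partial C$ was assigned in a step on a domain containing $C$.

\begin{lemma}[Invariants]\label{lm:inv}
The following hold for every domain $C$ and every supernode $Y$.
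\begin{enumerate}
\item[(a)] The vertices of a supernode that lie in $\partial C$ have a common level, called its \emph{level at $C$}. Among the supernodes seen by $C$, older ones have strictly smaller levels at $C$.
\item[(b)] A supernode that exists before the step on $C$ receives vertices of $C$ only if $C$ sees it. The levels of these vertices are at most its level at $C$.
\item[(c)] $C$ sees at most $k-1$ supernodes, and all levels lie in $[k]$.
\item[(d)] $Y\subseteq\dom(Y)$, and every vertex of $Y$ is joined to its skeleton by a path in $G[Y]$ of length at most $R:=16k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Order of levels.} The initial domains have empty boundary. Suppose that (a) holds for $C$, and let $C'$ be a component of what remains of $C$ after its step. Then $\partial C'$ consists of vertices of $\partial C$ and newly assigned vertices.

In a birth step, the levels on $\partial C$ are $1,\dots,p-1$, and the new supernode has level $p$. In a growth step, edges have length at most $1$, so $\partial C'$ avoids $S$ and all its new vertices are rim vertices. Thus every supernode seen by $C'$ keeps its level, except that the oldest supernode meeting $S$ drops to the vacant level $p$. In both cases (a) holds for $C'$.

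Moreover, apart from a newborn supernode, every supernode seen by $C'$ was seen by $C$, and its level has not increased. This gives (b) by induction.

\smallskip\noindent\textbf{Number of supernodes.} In the minor-free case, a newborn supernode is adjacent to all supernodes seen by its domain. By induction, the supernodes seen by $C$ are pairwise adjacent. Together with $C$ they are the branch sets of a clique minor, so there are at most $k-1$ of them.

In the treewidth case, let $C$ see $X$. The vertex $o_X$ lies in the bag of $t(\dom(X))$, which is $t(C)$ or an ancestor of it, since $C\subseteq\dom(X)$. As $X$ has a neighbor in $C$, it also meets the bag of $t(C)$ or of a descendant. Being connected, $X$ meets the bag of $t(C)$. That bag also contains a vertex of $C$, so again $C$ sees at most $k-1$ supernodes.

Hence a birth step has $p\le k$. A growth step does not raise the maximum level, and (c) follows.

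\smallskip\noindent\textbf{Radius.} Given $v\in Y$, follow $v,s(v),s(s(v)),\dots$ back to the skeleton. Each move follows a path in $G[Y]$ of length at most $16$. The moves come from growth steps in which $Y$ meets $S$, on strictly nested domains inside $\dom(Y)$. It remains to show that there are at most $k^2$ such steps.

For a domain $C\subsetneq\dom(Y)$, let $\Phi(C)$ be the sum of the levels at $C$ of the supernodes that $C$ sees and that are not younger than $Y$. Then $0\le\Phi(C)\le k^2$, and $\Phi$ does not increase on passing to a smaller domain. In a growth step in which $Y$ meets $S$, the oldest supernode meeting $S$ is counted in $\Phi(C)$. In each resulting domain it has a smaller level or is no longer seen. So $\Phi$ decreases in every such step, which proves (d).
\end{proof}

The next lemma is the reason for the growth rule. It says that a connected set either crosses all three walls, or has all its vertices of minimum level in the oldest supernode that it meets.

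\begin{lemma}[Crossing the Walls]\label{lm:walls}
Let $Z$ be a connected set, and let $y$ be a vertex of minimum level in $Z$. Suppose that $Z$ meets a supernode older than the supernode $Y$ containing $y$. Then for every $i\in[3]$ there is a vertex $z\in Z$ such that $\wall(v)=i$ for all $v\in Z$ with $d_Z(z,v)\le2$.
\end{lemma}

\begin{proof}
Follow $y,s(y),s(s(y)),\dots$ to the first vertex whose level was not copied, and consider the step that assigned that vertex. Its domain $C$ contains $y$, and its parameter $p$ equals $\lambda(y)$. Either this step is the birth of $Y$, or it is a growth step in which $Y$ is the oldest supernode meeting $S$. In the second case $y$ is a rim vertex of the step or is assigned later, so $\depth(y)>15$. All depths below refer to this step.

In both cases, the supernodes older than $Y$ that $C$ sees have level less than $p$ at $C$. By Lemma~\ref{lm:inv}(b), every vertex of $C$ that ends up in a supernode older than $Y$ has level less than $p$. All levels in $Z$ are at least $p$, so $Z\not\subseteq C$. Since level $p$ does not occur on $\partial C$, we also have $Z\cap\partial C\subseteq S$.

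Therefore $Z$ contains a path from $y$ to $S$ within $C\cup S$. In particular, the step is a growth step. Along this path the depth goes from more than $15$ to $0$ and changes by at most $1$ per edge. So the path has a vertex $z$ with $\depth(z)\in(5i-3,\,5i-2]$. A path in $G[Z]$ can leave $C$ only through $S$, and $\depth(z)>2$. Hence every $v\in Z$ with $d_Z(z,v)\le2$ lies in $C$ and has depth in $(5i-5,\,5i]$. This gives $\wall(v)=i$.
\end{proof}

\paragraph{The coloring.}
For $0\le p\le k$, let $L_p=(10k)^{k+2-p}$, and note that $L_p\ge100k^2>R$. For a supernode $Y$, write $\delta_Y$ for the distance in $G[\dom(Y)]$. The \emph{height} of $v\in Y$ is $\delta_Y(o_Y,v)$. Define $\band(v)\in[3]$ by
\[
\band(v)\equiv\big\lfloor\delta_Y(o_Y,v)/L_{\lambda(v)}\big\rfloor\pmod 3 .
\]
For every vertex $x$, fix a vertex $x^*$ of minimum level in $\ball[x,1]$, and
\[
\text{color $x$ with the least element of }\ [3]\setminus\{\wall(x^*),\band(x^*)\}.
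\]

\begin{lemma}[Bounded Diameter]\label{lm:diam}
Let $M$ be a nonempty monochromatic $1$-connected set, and let $Z=\bigcup_{x\in M}\ball[x,1]$. Let $p$ be the minimum level in $Z$, and let $Y$ be the oldest supernode meeting $Z$. Then $Z\subseteq\dom(Y)$, and $M$ has $\delta_Y$-diameter at most $L_{p-1}-4$.
\end{lemma}

\begin{proof}
The set $Z$ is connected and meets $\dom(Y)$. It avoids $\partial\dom(Y)$, whose vertices belong to older supernodes. So $Z\subseteq\dom(Y)$. In particular, $\delta_Y(x,v)\le1$ whenever $x\in M$ and $v\in\ball[x,1]$.

We bound the diameter by downward induction on $p$. Let $i$ be the color of $M$, and put
\[
L=L_p,\qquad A=\{x\in M:\lambda(x^*)=p\},\qquad A^*=\{x^*:x\in A\}.
\]
Note that $A$ is nonempty.

\smallskip\noindent\textbf{The set $A^*$ lies in $Y$.} Otherwise, Lemma~\ref{lm:walls} applies to $Z$ and a vertex of $A^*\setminus Y$, and yields a vertex $z$ for the label $i$. Choose $x\in M$ with $z\in\ball[x,1]$. Then $d_Z(z,x^*)\le2$, so $\wall(x^*)=i$. This is impossible, because $x$ has color $i$.

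\smallskip\noindent\textbf{The gaps are short.} Let $M'$ be a $1$-component of $M\setminus A$, and define $Z',p',Y'$ from $M'$ as in the statement. Then $p'>p$; in particular, there is no such component when $p=k$. Since $Z'\subseteq Z$, the supernode $Y'$ meets $\dom(Y)$ and is not older than $Y$. Hence $\dom(Y')\subseteq\dom(Y)$, and $\delta_Y\le\delta_{Y'}$ on $\dom(Y')$. By induction, $M'$ has $\delta_Y$-diameter at most $L_{p'-1}-4\le L-4$.

It follows that consecutive visits to $A$ of a $1$-chain in $M$ are at $\delta_Y$-distance at most $L-2$. Thus, in the metric $\delta_Y$, the set $A^*$ is $L$-connected, and every point of $M$ is within distance $L$ of $A^*$.

\smallskip\noindent\textbf{The bands cannot be jumped.} The vertices of $A^*$ lie in $Y$, have level $p$, and do not have band label $i$. So their heights avoid every interval $[jL,(j+1)L)$ with $j\equiv i\pmod3$. A step of $\delta_Y$-length at most $L$ cannot jump over such an interval. Therefore all heights in $A^*$ lie in one interval of length $2L$.

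The skeleton of $Y$ is a union of at most $k$ shortest paths from $o_Y$ in $G[\dom(Y)]$. By Lemma~\ref{lm:inv}(d), each vertex of $A^*$ is within distance $R$ of one of these paths. On such a path, the distance between two vertices is the difference of their heights. So two vertices of $A^*$ near the same path are at distance at most $R+(2L+2R)+R\le6L$. By Lemma~\ref{lm:chain}, $A^*$ has $\delta_Y$-diameter at most $7kL$. Hence $M$ has $\delta_Y$-diameter at most $7kL+2L\le10kL-4=L_{p-1}-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Distances in $G$ are at most those in $G[\dom(Y)]$. By Lemma~\ref{lm:diam}, every monochromatic $1$-connected set therefore has diameter at most $L_0=c$. In the treewidth case each skeleton is just its root, so all heights are at most $R<L_k$. Then every band label is $3$, and only colors $1$ and $2$ are used.
\end{proof}

It remains to combine the colorings at different scales.

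\begin{lemma}[Colorings Give Trees]\label{lm:trees}
Every finite $(q,c)$-colorable metric space $(X,\delta)$ has a tree cover of stretch at most $36(c+2)^2$ that consists of $q$ trees on the vertex set $X$.
\end{lemma}

\begin{proof}
Rescale so that all nonzero distances exceed $1$. Let $\mu=3c+6$, and choose $J\ge1$ so that $\mu^J$ is at least the diameter of $X$. For $j\in[J]$, let $\chi_j$ be a coloring as in the definition, for $r=3\mu^j$. We build one tree $T_i$ for each color $i\in[q]$.

\smallskip\noindent\textbf{Clusters.} Let $F_0$ be the edgeless graph on $X$. Obtain $F_j$ from $F_{j-1}$ by adding an edge $xy$ whenever $\chi_j(x)=i$ and $0<\delta(x,y)\le\mu^j$. The \emph{$j$-clusters} are the components of $F_j$, and $X$ is the only $(J+1)$-cluster.

We show by induction that $j$-clusters have diameter at most $\mu^{j+1}$ for $0\le j\le J$. This is clear for $j=0$. For $j\ge1$, cut a path of $F_j$ at its vertices of $\chi_j$-color $i$. In each piece, only the first and last edges can lie outside $F_{j-1}$, so the ends of the piece are within distance $3\mu^j$. Hence the vertices of color $i$ on the path form a $3\mu^j$-connected set, of diameter at most $3c\mu^j$. The ends of the whole path are thus within distance $3c\mu^j+6\mu^j=\mu^{j+1}$.

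\smallskip\noindent\textbf{The tree.} Order $X$ linearly, and let $u_j$ be the least point of the $j$-cluster containing $u$. Let $T_i$ consist of all edges $u_{j-1}u_j$ with $u\in X$, $j\in[J+1]$ and $u_{j-1}\neq u_j$, weighted by $\delta$. Every point except the least one has exactly one edge to a smaller point, so $T_i$ is a tree. By the triangle inequality, it shortens no distance. For $j\in[J]$ we have $d_{T_i}(u,u_j)\le\mu^2+\dots+\mu^{j+1}\le2\mu^{j+1}$.

\smallskip\noindent\textbf{Stretch.} Given distinct $u,v\in X$, choose $j\in[J]$ with $\mu^{j-1}<\delta(u,v)\le\mu^j$, and let $i=\chi_j(u)$. In the construction of $T_i$, the pair $uv$ is an edge of $F_j$, so $u_j=v_j$. Hence $d_{T_i}(u,v)\le4\mu^{j+1}<4\mu^2\,\delta(u,v)=36(c+2)^2\,\delta(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $H$-minor-free graph is $K_h$-minor-free, and we may assume $h\ge2$. Apply Theorem~\ref{thm:color} with $k=h-1$, or with $k=w+1$ in the treewidth case. Lemma~\ref{lm:trees} then gives three trees, respectively two, with stretch at most $36\big((10k)^{k+2}+2\big)^2\le(10k)^{2k+6}$.
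\end{proof}

\section*{AI Disclosure}

This note, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{AGG+19}
I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar.
Cops, robbers, and threatening skeletons: Padded decomposition for minor-free graphs.
\emph{SIAM J. Comput.}, 48, 2019.

\bibitem{And86}
T.~Andreae.
On a pursuit game played on graphs for which a minor is excluded.
\emph{J. Combin. Theory Ser. B}, 41, 1986.

\bibitem{BFN22}
Y.~Bartal, O.~N. Fandina, and O.~Neiman.
Covering metric spaces by few trees.
\emph{J. Comput. Syst. Sci.}, 130, 2022.

\bibitem{BBE+24}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H. Liu, F.~Pirot, and A.~Scott.
Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces.
\emph{J. Eur. Math. Soc.}, 26:3739--3791, 2024.

\bibitem{BDLM08}
N.~Brodskiy, J.~Dydak, M.~Levin, and A.~Mitra.
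A Hurewicz theorem for the Assouad--Nagata dimension.
\emph{J. London Math. Soc.}, 77, 2008.

\bibitem{CCL+24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more.
In \emph{SODA}, 2024. arXiv:2308.00555.

\bibitem{CTX26}
Y.~Chen, Z.~Tan, and H.~Xu.
Lower bounds on tree covers.
In \emph{ITCS}, 2026.

\bibitem{Dis26}
M.~Distel.
Proper minor-closed classes of graphs have Assouad--Nagata dimension 2.
\emph{Combin. Probab. Comput.}, 35(1):1--25, 2026. arXiv:2308.10377.

\bibitem{Fil24}
A.~Filtser.
On sparse covers of minor free graphs, low dimensional metric embeddings, and other applications.
arXiv:2401.14060, 2024.

\bibitem{LS05}
U.~Lang and T.~Schlichenmaier.
Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
\emph{Int. Math. Res. Not.}, 2005.

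\bibitem{LPTT26}
H.~Le, H.~Pham, C.~Than, and T.~Tran.
Three trees suffice for a constant stretch in minor-free graphs.
arXiv:2608.13508, 2026.

\bibitem{Liu25}
C.-H. Liu.
Assouad--Nagata dimension of minor-closed metrics.
\emph{Proc. London Math. Soc.}, 2025. arXiv:2308.12273.

\bibitem{OR15}
M.~I. Ostrovskii and D.~Rosenthal.
Metric dimensions of minor excluded graphs and minor exclusion in groups.
\emph{Internat. J. Algebra Comput.}, 25, 2015.

\bibitem{RS03}
N.~Robertson and P.~D. Seymour.
Graph minors. XVI. Excluding a non-planar graph.
\emph{J. Combin. Theory Ser. B}, 89, 2003.

\end{thebibliography}

\end{document}
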